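\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_\lambda}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[A short proof of scattering for the 4D Zakharov system]{A short proof of scattering below the ground state for the 4D Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy and Nakanishi recently proved that energy class solutions of the four-dimensional Zakharov system scatter below the ground state. They did so by excluding the precompact solutions produced by an earlier reduction of Candy. We give a shorter proof of this rigidity step. On large scales a precompact solution is a point mass moving along a Lipschitz curve. Below the ground state, the conservation laws force its mean speed to exceed the speed of sound. On the other hand it emits no waves, and this forbids a supersonic tangent at any point of the curve.
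\end{abstract}

\maketitle

\section{Introduction}

In Zakharov's model \cite{Z} of Langmuir waves in a plasma, a complex field $u$, the envelope of the electric field, is coupled to a real field $n$, the perturbation of the ion density. With the speed of sound equal to $1$, the equations are
\[
 i\p_tu-\Delta u=nu,\qquad \p_t^2n-\Delta n=-\Delta|u|^2 .
\]
We consider them on $\R^{1+4}$. In terms of $D:=\sqrt{-\Delta}$ and $N:=n-iD^{-1}\p_tn$ they become
\begin{equation}\label{Zak}
 i\p_tu-\Delta u=\re(N)u,\qquad i\p_tN+DN=D|u|^2 .
\end{equation}
The flow preserves the mass $\|u\|_2^2$ and the energy
\[
 E_Z(u,N):=\int_{\R^4}\tfrac12|\na u|^2+\tfrac14|N|^2-\tfrac12\re(N)|u|^2\,dx .
\]
Dimension four is energy critical. The ground state is the static solution $(W,W^2)$, where $W(x)=(1+|x|^2/8)^{-1}$ is the optimizer of the Sobolev inequality \cite{A,Ta}. Writing $\ka:=\|W^2\|_2$, we have
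\begin{equation}\label{Sob}
 \ka\|f\|_4^2\le\|\na f\|_2^2\quad(f\in H^1(\R^4)),\qquad 4E_Z(W,W^2)=\ka^2 .
\end{equation}

Local well-posedness and small data scattering in $H^1\times L^2$ were proved in \cite{BGHN}, and the local theory was sharpened in \cite{CHN1}. Below the ground state, Guo and Nakanishi \cite{GN} proved scattering for radial data, and Candy, Herr and Nakanishi \cite{CHN2} proved global existence for all data. Following the method of Kenig and Merle \cite{KM}, Candy \cite{C} then showed that any failure of scattering produces a solution of the following kind.

\begin{defn}[Critical element]
A \emph{critical element} is a global solution $(u,N)$ of \eqref{Zak} with $u\ne0$ such that, for some map $c:\R\to\R^4$, the set $\{(u,N)(t,\cdot+c(t))\mid t\in\R\}$ is precompact in $H^1\times L^2$.
\end{defn}

Candy and Nakanishi \cite{CN} proved that there is no critical element below the ground state. This gave the following counterpart of the theorem for the energy-critical Schr\"odinger equation \cite{KM,D}.

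\begin{thm}[Scattering below the ground state \cite{CN}]\label{thm:main}
Suppose that $(f,g)\in(H^1\times L^2)(\R^4)$ satisfies
\[
 E_Z(f,g)<E_Z(W,W^2),\qquad \|g\|_2<\|W^2\|_2 .
\]
Then \eqref{Zak} has a unique global solution $(u,N)\in C(\R;H^1\times L^2)$ with $(u,N)(0)=(f,g)$ and $\|u\|_{L^2_tW^{1/2,4}_x(\R^{1+4})}<\infty$. Moreover, there are $(f_\pm,g_\pm)\in H^1\times L^2$ such that
\[
 \lim_{t\to\pm\infty}\big\|(e^{it\Delta}u(t),e^{-itD}N(t))-(f_\pm,g_\pm)\big\|_{H^1\times L^2}=0 .
\]
\end{thm}

Our purpose is to give a simpler proof. We start from the same reduction as \cite{CN}, recalled in Theorem \ref{thm:known}, and replace the rigidity argument. No result of \cite{CN} is assumed.

The difficulty is that neither a Galilei nor a Lorentz symmetry is available to bring $c(t)$ to rest. In \cite{CN}, slow trajectories are excluded by a virial identity around a moving localized center of mass. That center is defined implicitly and needs its own uniform tightness estimate, and the argument splits into cases according to the size of the momentum. Fast trajectories are then excluded by a new weighted space-time estimate for non-radiating sources, obtained from a Littlewood--Paley analysis of a singular self-similar wave.

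We avoid these constructions by first passing to a scaling limit
\[
 Y(t)=\lim_{\la\to\infty}c(\la t)/\la ,
\]
along a sequence. In this limit every density is a point mass on the Lipschitz curve $Y$. Testing the conservation laws against one fixed function then gives a time-averaged virial identity in which only the \emph{constant} vector $Y(1)$ appears. Below the ground state it yields $|Y(1)|>1$. In the other direction, a critical element does not radiate, so free waves integrate to zero along $Y$. This property passes to the tangent lines of $Y$, and on a straight line it fails as soon as the speed exceeds $1$, because of the Cherenkov resonance. Hence $|Y(1)|\le1$.

The separation of subsonic from supersonic motion is due to \cite{CN}. So are two ingredients that we reprove: the orthogonality of $|u|^2$ to free waves \cite[Lemma 3.2]{CN}, and the variational inequality \cite[Lemma 2.2]{CN}, which builds on \cite[Lemmas 6.1--6.2]{GN}. Virial identities for the Zakharov system go back to Merle \cite{M}, and were used for scattering in \cite{GNW,GN}. Truncating a conservation law at a radius comparable to the elapsed time is a familiar way to locate a compact solution. See \cite{KM2,DHR}, the analysis of limiting velocities for wave equations in \cite{T,DKM}, and \cite{IN} for a Schr\"odinger system without Galilei invariance. Our treatment of straight lines is close in spirit to Gravejat's exclusion of supersonic travelling waves for the Gross--Pitaevskii equation \cite{G}. What is new here is the use of the limit curve and its tangents in both halves of the argument.

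\subsection{Outline}
Section \ref{sec:limit} constructs $Y$. Section \ref{sec:virial} proves the lower bound on its mean speed, and Section \ref{sec:speed} proves the upper bound. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\subsection{Notation}
We write $\|\cdot\|_r$ for the $L^r(\R^4)$ norm, and sum over repeated indices. Integrals with no indicated variable are over $x\in\R^4$. To a pair $(u,N)$ we associate
\begin{gather*}
 \rho:=|u|^2,\qquad p:=-\im(\bar u\na u),\qquad m:=\|u\|_2^2,\\
 n:=\re N,\qquad q:=\im N,\qquad v:=-\na D^{-1}q .
\end{gather*}
The vector field $v$ is real and curl-free, with $\|v\|_2=\|q\|_2$.

Solutions are always in $C_t(H^1\times L^2)$ with $u\in L^2_{t,\mathrm{loc}}W^{1/2,4}_x$. By \cite{CHN1}, they are unique, depend continuously on the data, and retain any additional regularity $H^{k+1}\times H^k$ of the data. In particular, near any given time, a solution is a limit in $C_t(H^1\times L^2)$ of smooth solutions with all derivatives in $L^2_x$.

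\section{The limit trajectory}\label{sec:limit}

In this section we describe a critical element $(u,N)$ on large scales. Call a function $F(t,x)$ \emph{tight} if
\[
 \sup_t\|F(t)\|_1<\infty,\qquad \lim_{R\to\infty}\sup_t\int_{|x-c(t)|\ge R}|F(t,x)|\,dx=0 .
\]
Each of $u$, $\na u$, $\rho$, $n$, $q$, $v$ depends continuously in $L^2$ on $(u,N)\in H^1\times L^2$, and this dependence commutes with translations. So each has a precompact orbit in $L^2$ after translation by $c(t)$, and the product of any two of them, or of their conjugates, is tight.

\begin{lem}[Scaling limit]\label{lem:limit}
There are a Lipschitz curve $Y:\R\to\R^4$ with $Y(0)=0$ and a sequence $\la\to\infty$ along which $c(\la t)/\la\to Y(t)$ for all $t$. Along this sequence,
\begin{equation}\label{point}
 \int F(\la t,x)\big[\phi(x/\la)-\phi(Y(t))\big]\,dx\to0
\end{equation}
for every $t\in\R$, every tight $F$ and every bounded continuous $\phi$.
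\end{lem}

\begin{proof}
Since $nu$ is bounded in $L^{4/3}\subset H^{-1}$, the derivative $\p_tu$ is bounded in $H^{-1}$. Interpolation with the $H^1$ bound gives $\|u(t)-u(s)\|_2^2\lesssim|t-s|$. Choose $\tau,R>0$ such that
\[
 \|u(t)-u(s)\|_2<\tfrac12\sqrt m\quad(|t-s|\le\tau),\qquad
 \sup_t\|u(t)\|_{L^2(|x-c(t)|\ge R)}\le\tfrac14\sqrt m .
\]
If $|c(t)-c(s)|\ge2R$, then on the ball $|x-c(t)|<R$ the $L^2$ norm of $u(t)$ is at least $\frac34\sqrt m$, and that of $u(s)$ is at most $\frac14\sqrt m$. Hence $|c(t)-c(s)|<2R$ whenever $|t-s|\le\tau$. It follows that the piecewise linear interpolant of $c$ on $\tau\Z$ is Lipschitz and stays within $2R$ of $c$. The Arzel\`a--Ascoli theorem, applied to the rescaled interpolants, gives $Y$.

For any fixed $L$, the bracket in \eqref{point} tends to $0$ uniformly on the ball $|x-c(\la t)|<L$. By tightness, the rest of the integral is small for large $L$, uniformly in $\la$.
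\end{proof}

From now on we fix such a \emph{limit trajectory} $Y$, and all limits $\la\to\infty$ are taken along the corresponding sequence.

\section{The averaged virial argument}\label{sec:virial}

Here we show that a critical element below the ground state is supersonic on average.

\begin{thm}[Supersonic mean velocity]\label{thm:fast}
If a critical element satisfies
\begin{equation}\label{well}
 4E_Z(u,N)<\ka^2,\qquad \|N\|_2\le\ka
\end{equation}
at all times, then $|Y(1)|>1$.
\end{thm}

\subsection{Averaged conservation laws}
The wave equation in \eqref{Zak} reads
\begin{equation}\label{nq}
 \p_tn=-Dq,\qquad \p_tq=D(n-\rho),
\end{equation}
so that $\p_tn+\na\cdot v=0$ and $\p_tv+\na n=\na\rho$. For smooth solutions, differentiation gives
\begin{align*}
 \p_tp_j+2\p_k\re(\p_j\bar u\,\p_ku)&=\tfrac12\p_j\Delta\rho+\rho\,\p_jn,\\
 \p_t(nv_j)+\p_k(v_jv_k)+\tfrac12\p_j(n^2-|v|^2)&=n\,\p_j\rho,
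\end{align*}
where the second line uses $\p_jv_k=\p_kv_j$. The local conservation laws for mass and momentum are therefore
\begin{equation}\label{laws}
 \p_t\rho+2\na\cdot p=0,\qquad \p_t(p_j+nv_j)+\p_kT_{jk}=\tfrac12\p_j\Delta\rho,
\end{equation}
with the stress tensor
\[
 T_{jk}:=2\re(\p_j\bar u\,\p_ku)+v_jv_k+\delta_{jk}\big(\tfrac12n^2-\tfrac12|v|^2-n\rho\big).
\]
All these densities are continuous maps from $H^1\times L^2$ to $L^1$. By approximation, \eqref{laws} holds in distributions for every solution, and the momentum $P:=\int(p+nv)$ is conserved. For a critical element, all the densities are tight.

We denote time averages by $\A[G]:=\frac1\la\int_0^\la G(t)\,dt=\int_0^1G(\la t)\,dt$.

\begin{lem}\label{lem:avg}
For any critical element, with $V:=Y(1)$, we have as $\la\to\infty$
\begin{align}
 \A\Big[\int p\Big]&\to\tfrac m2V,\label{mass}\\
 \A\Big[2\|\na u\|_2^2+2\|n\|_2^2-\|v\|_2^2-4\int n\rho\Big]&\to V\cdot P,\label{mom}\\
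 \A\Big[\|n\|_2^2-\|v\|_2^2-\int n\rho\Big]&\to0 .\label{equi}
\end{align}
\end{lem}

\begin{proof}
Fix $\phi\in C_c^\infty(\R^4;\R^4)$ with $\phi(x)=x$ in a neighborhood of $Y([0,1])$. Testing \eqref{laws} against $\phi_j(x/\la)$ over $0\le t\le\la$ gives
\begin{align*}
 \Big[\int\rho\,\phi_j(x/\la)\Big]_{t=0}^{t=\la}&=2\A\Big[\int p_k\,(\p_k\phi_j)(x/\la)\Big],\\
 \Big[\int(p_j+nv_j)\,\phi_j(x/\la)\Big]_{t=0}^{t=\la}&=\A\Big[\int T_{jk}\,(\p_k\phi_j)(x/\la)\Big]+O(\la^{-2}).
\end{align*}
By \eqref{point} at $t=0$ and $t=1$, the left sides tend to $mV_j$ and $V\cdot P$. By \eqref{point} and bounded convergence on $[0,1]$, we may replace $\p_k\phi_j$ on the right by $\delta_{jk}$, with an error $o(1)$. Since $T_{jj}=2|\na u|^2+2n^2-|v|^2-4n\rho$, this proves \eqref{mass} and \eqref{mom}.

For \eqref{equi}, let $\e>0$ and $S_\e:=D(D+\e)^{-1}$. From \eqref{nq} we get
\[
 \frac d{dt}\int q\,(D+\e)^{-1}n=\int(n-\rho)\,S_\e n-\int q\,S_\e q .
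\]
The function being differentiated is bounded in $t$, so the average of the right side tends to $0$ as $\la\to\infty$. As $\e\to0$, the operators $S_\e$ converge strongly to the identity on $L^2$, and hence uniformly on compact sets. They also commute with translations. Thus the right side converges to $\|n\|_2^2-\|v\|_2^2-\int n\rho$ uniformly in $t$, and \eqref{equi} follows.
\end{proof}

\subsection{The variational bound}
For $V\in\R^4$ define
\[
 Q_V(u,N):=2\|\na(e^{iV\cdot x/2}u)\|_2^2+\tfrac12\|N\|_2^2-\tfrac52\int n\rho-V\cdot\int nv .
\]
The following is a form of \cite[Lemma 2.2]{CN}. We derive it directly from the Sobolev inequality.

\begin{lem}\label{lem:var}
Let $(u,N)\in H^1\times L^2$ satisfy \eqref{well}, and let $\delta:=(\ka^2-4E_Z(u,N))^{1/2}$. Then $Q_V(u,N)\ge\frac\delta6\|u\|_4^2$ whenever $|V|\le1$.
\end{lem}

\begin{proof}
Put $r:=\|\rho\|_2=\|u\|_4^2$ and $\mu:=\|N-\rho\|_2$. By \eqref{Sob},
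\[
 \ka^2-\delta^2=2\|\na u\|_2^2-r^2+\mu^2\ge2\ka r-r^2+\mu^2,
\]
that is, $\mu^2+\delta^2\le(\ka-r)^2$. Hence $r-\ka\le r-\|N\|_2\le\mu<|\ka-r|$. This forces $r<\ka$, and so
\begin{equation}\label{gap}
 \ka-r\ge\max(\mu,\delta).
\end{equation}
Now apply \eqref{Sob} to $e^{iV\cdot x/2}u$, and use in turn the Cauchy--Schwarz inequality, $\frac12s^2\ge rs-\frac12r^2$, and $\|n\|_2\le r+\|n-\rho\|_2$:
\begin{align*}
 Q_V&\ge2\ka r-\tfrac52r\|n\|_2+\tfrac12(\|n\|_2-\|v\|_2)^2\\
 &\ge r\big(2\ka-\tfrac12r-\tfrac32\|n\|_2-\|v\|_2\big)\\
 &\ge r\big(2(\ka-r)-\tfrac32\|n-\rho\|_2-\|v\|_2\big).
\end{align*}
Since $\mu^2=\|n-\rho\|_2^2+\|v\|_2^2$, we have $\frac32\|n-\rho\|_2+\|v\|_2\le\frac{\sqrt{13}}2\mu$. The claim follows from \eqref{gap} and $2-\frac{\sqrt{13}}2>\frac16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fast}}
Let $V=Y(1)$. Expanding the square gives
\[
 \|\na(e^{iV\cdot x/2}u)\|_2^2=\|\na u\|_2^2-V\cdot\int p+\tfrac m4|V|^2 .
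\]
Together with $\int nv=P-\int p$, this yields
\[
 Q_V=\Big(2\|\na u\|_2^2+\tfrac12\|N\|_2^2-\tfrac52\int n\rho-V\cdot P\Big)-V\cdot\Big(\int p-\tfrac m2V\Big).
\]
The average of the first parenthesis tends to $0$, as we see by subtracting $\frac32$ times \eqref{equi} from \eqref{mom}. The average of the second tends to $0$ by \eqref{mass}. Thus $\A[Q_V]\to0$.

On the other hand $\inf_t\|u(t)\|_4>0$, because the closure of the translated orbit of $u$ is compact in $H^1$ and consists of functions of mass $m>0$. If $|V|\le1$, then Lemma \ref{lem:var} and conservation of energy bound $Q_V$ below by a positive constant, which is a contradiction. \qed

\section{The speed limit}\label{sec:speed}

We now prove the opposite bound, which requires no assumption on the energy.

\begin{thm}[No supersonic motion]\label{thm:slow}
For any critical element, $|Y(t)-Y(s)|\le|t-s|$ for all $s,t\in\R$.
\end{thm}

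Let $\cW$ be the space of free waves
\[
 w(t,x)=\int_{\R^4}e^{i(x\cdot\xi+t|\xi|)}h(\xi)\,d\xi,\qquad h\in C_c^\infty(\R^4\setminus\{0\}).
\]
It is invariant under $D^{-1}$, space-time translations and space-time dilations. Each $w\in\cW$ solves $\p_tw=iDw$, has constant $L^2_x$ norm, and obeys the classical dispersive estimate
\begin{equation}\label{decay}
 \|w(t)\|_\infty\le C_w(1+|t|)^{-3/2}.
\end{equation}
The right side is integrable in $t$, which justifies each use of dominated convergence below. We begin with straight lines.

\begin{lem}[Cherenkov resonance]\label{lem:line}
If $a\in\R^4$ and $\int_\R w(t,ta)\,dt=0$ for all $w\in\cW$, then $|a|\le1$.
\end{lem}

\begin{proof}
Suppose that $|a|>1$. Choose $h\ge0$ equal to $1$ on the shell $1\le|\xi|\le2$, and put $\Phi(\xi):=|\xi|+a\cdot\xi$. For $\e>0$, Fubini's theorem gives
\[
 \int_\R e^{-\e|t|}w(t,ta)\,dt=\int_{\R^4}\frac{2\e\,h(\xi)}{\e^2+\Phi(\xi)^2}\,d\xi
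 \ge\frac1\e\,\big|\{1\le|\xi|\le2,\ |\Phi(\xi)|\le\e\}\big| .
\]
If $\theta$ is the angle between $\xi$ and $-a$, then $\Phi=|\xi|(1-|a|\cos\theta)$, which vanishes at an angle $\theta_0\in(0,\pi/2)$. So the last set contains the part of the shell where $|\theta-\theta_0|\le\e/(2|a|)$, whose measure is $\gtrsim_a\e$ for small $\e$. Letting $\e\to0$, we find $\int_\R w(t,ta)\,dt>0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $w\in\cW$ and $\psi:=D^{-1}w$. Since $\p_tN=iDN-iD\rho$, we have
\[
 \frac d{dt}\int N\bar\psi=-i\int\rho\,\bar w .
\]
For every $R>0$,
\[
 \Big|\int N\bar\psi\Big|\lesssim R^2\|N(t)\|_2\|\psi(t)\|_\infty+\|N(t)\|_{L^2(|x-c(t)|\ge R)}\|\psi(t)\|_2 .
\]
By \eqref{decay} and the tightness of $|N|^2$, it follows that $\int N\bar\psi\to0$ as $t\to\pm\infty$. Integrating in time and conjugating, we obtain
\begin{equation}\label{orth}
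 \int_\R\int\rho(t,x)\,w(t,x)\,dx\,dt=0\qquad(w\in\cW).
\end{equation}

Apply \eqref{orth} to $w(t/\la,x/\la)$ and change the time variable. This gives
\[
 \int_\R\int\rho(\la t,x)\,w(t,x/\la)\,dx\,dt=0 .
\]
The inner integral is bounded by $m\|w(t)\|_\infty$, and by \eqref{point} it tends to $m\,w(t,Y(t))$. Since $m>0$, dominated convergence yields
\begin{equation}\label{orthY}
 \int_\R w(t,Y(t))\,dt=0\qquad(w\in\cW).
\end{equation}

Finally, let $s$ be a point where $Y$ is differentiable. Applying \eqref{orthY} to the wave $w\big((t-s)/\e,(x-Y(s))/\e\big)$, we get
\[
 \int_\R w\Big(t,\frac{Y(s+\e t)-Y(s)}{\e}\Big)\,dt=0 .
\]
As $\e\to0$ this becomes $\int_\R w(t,tY'(s))\,dt=0$, and so $|Y'(s)|\le1$ by Lemma \ref{lem:line}. A Lipschitz curve is differentiable almost everywhere and is the integral of its derivative, so the theorem follows.
\end{proof}

\begin{rem}
The sign of $\rho$, which is essential in the space-time estimate \cite[Theorem 3.1]{CN}, plays no role in this proof. We used only that the source is tight and has a constant nonzero integral. In exchange, the argument is qualitative and does not recover that estimate.
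\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We first recall the reduction to critical elements. The three statements below appear as Theorems 1.1, 1.3 and 1.6 of \cite{C}, where the unknowns are $(\bar u,-N)$.

\begin{thm}\label{thm:known}
The following hold for the system \eqref{Zak} on $\R^{1+4}$.
\begin{enumerate}
\item \cite{CHN2} Any data in $H^1\times L^2$ satisfying \eqref{well} give rise to a unique global solution.
\item \cite{CHN1} A global solution with $\|u\|_{L^2_tW^{1/2,4}_x(\R^{1+4})}<\infty$ scatters in $H^1\times L^2$ as $t\to\pm\infty$.
\item \cite{C} If this norm is infinite for one of the solutions in \textup{(1)}, then there is a critical element that satisfies \eqref{well} at all times.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{Sob}, the data satisfy \eqref{well}. If the conclusion were false, Theorem \ref{thm:known} would provide a critical element satisfying \eqref{well} at all times. Let $Y$ be its limit trajectory from Lemma \ref{lem:limit}. Theorem \ref{thm:fast} gives $|Y(1)|>1$, whereas Theorem \ref{thm:slow} and $Y(0)=0$ give $|Y(1)|\le1$. This contradiction completes the proof.
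\end{proof}

\end{document}
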